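\documentclass{amsart}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{hyp}[theo]{Assumption}

\begin{document}

\title[A proof by centering]{Kolmogorov equations and weak order for SPDEs with nonlinear diffusion coefficient: a proof by centering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the regularity estimates of Br\'ehier and Debussche for the Kolmogorov equation of a stochastic heat equation with Burgers type drift and nonlinear multiplicative space-time white noise. We deduce them from the classical estimates, which cover half of the range of exponents, using the Markov property and the fact that an It\^o integral has mean zero. The same device gives the weak order $\frac12$ of the linear implicit Euler scheme. No Malliavin calculus is needed, and the dependence on the initial condition is improved.
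\end{abstract}

\maketitle

\section{Introduction}

Many questions about the law of a stochastic equation reduce to bounds on the derivatives of the solution of its Kolmogorov equation. For a parabolic SPDE, these bounds have to reflect the smoothing effect of the heat semigroup. This is easy to achieve for additive noise, and has proved much harder when the diffusion coefficient is nonlinear.

We study the equation
\begin{equation}\label{eq:SPDE}
dX=AX\,dt+G(X)\,dt+\sigma(X)\,dW,\qquad X(0)=x,
\end{equation}
in $H=L^2(0,1)$. Here $A$ is the Dirichlet Laplacian, $W$ is a cylindrical Wiener process, $G(x)=F_1(x)+\partial_\xi F_2(x)$, and $\sigma(x)$ is multiplication by $\tilde\sigma(x)$. The functions $F_1,F_2,\tilde\sigma\in C_b^3(\R)$ act pointwise. For $u(t,x)=\E\varphi(X(t,x))$, one looks for estimates of the form
\begin{equation}\label{eq:intro}
|Du(t,x).h|\le Ct^{-\beta}|(-A)^{-\beta}h|,\qquad
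|D^2u(t,x).(h,k)|\le Ct^{-\beta-\gamma}|(-A)^{-\beta}h|\,|(-A)^{-\gamma}k|,
\end{equation}
in suitable Lebesgue norms. Moment bounds for the derivatives of the flow give them when the singularity in time is square integrable, that is for $\beta<\frac12$ and for $\beta+\gamma<\frac12$ respectively; see \cite{AHJK,AJKW,Debussche}. Br\'ehier and Debussche \cite{BD} reached $\beta<1$ in the first estimate and $\beta,\gamma<\frac12$ in the second. They deduced that the linear implicit Euler scheme has weak order $\frac12$.

Their proof of \eqref{eq:intro} discretizes time in order to define two-sided stochastic integrals, and applies Malliavin duality to them. It then estimates the Malliavin derivatives of random evolution operators, and removes an extra smoothing of the noise by interpolation. Time discretization and Malliavin duality are also the basis of the recent work \cite{CHLW} on equations with jumps. We know of no other proof.

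\medskip

We show that the classical estimates imply the improved ones directly. The quantity to be bounded is $\E[D\varphi(X(t)).Z_t]$, where $Z$ solves the linearized equation with a source that is singular at time $0$. Suppose that the source has size one and acts only during $[0,\eps]$. By the Markov property, the quantity equals $\E[Du(t-\eps,X(\eps)).Z_\eps]$. The main part of $Z_\eps$ is an It\^o integral. It has mean zero, so in this part we may subtract from $Du(t-\eps,X(\eps))$ its value at the deterministic point $e^{\eps A}x$. The classical bound on $D^2u$, with both exponents close to $\frac14$, then produces two factors of order almost $\eps^{1/2}$. Hence the source contributes almost $\eps$, as a Lebesgue integral would, and a dyadic sum handles every singularity $s^{-\theta}$ with $\theta<1$. This step, Lemma~\ref{lem:key} below, replaces all the constructions listed above.

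\medskip

We also reprove the weak convergence theorem. In \cite{BD}, as in \cite{Debussche}, the error is expanded into many terms, several of which need Malliavin duality. A second method \cite{CJK,HJK,JK} mollifies the coefficients and compares the scheme with its ``semilinear integrated counterpart'' by the mild It\^o formula. In \cite{HJK} it covers the exponential Euler scheme for $F_2=0$, with four derivatives on the data. We borrow the mollification and the integrated process from these works, and make the comparison by one more centering argument. This covers the Burgers term with three derivatives, and uses only the classical range of \eqref{eq:intro} together with its third order analogue.

Some other ideas are borrowed. The regularized coefficients come from \cite{BD}, as does the observation that $DX.h-e^{tA}h$ and $D^2X.(h,k)$ solve the same type of equation. A Taylor expansion whose quadratic term is controlled by the strong error is used for instance in \cite{CGW}, where the linear term is treated by Malliavin calculus. Freezing a process over a short time interval is familiar from \cite{FP}, and exploiting conditional centering on dyadic intervals from stochastic sewing \cite{Le}. No result of these three papers is needed.

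\medskip

Sections~\ref{sec:setting} and~\ref{sec:coeffs} collect notation, assumptions and heat kernel bounds. The theorems are stated in Section~\ref{sec:results}. The regularity estimates are proved in Section~\ref{sec:reg}, and the weak error estimate in Section~\ref{sec:num}.

\section{Setting}\label{sec:setting}

We fix $T\in(0,\infty)$. The letters $m,r$ denote numbers in $[2,\infty)$. Constants $C$ may depend on $T$, on the exponents, and on the bounds assumed on the coefficients and the test function. They never depend on time variables, on the initial condition, or on the parameters $\delta$ and $\Delta t$ introduced below.

\subsection{Function spaces and It\^o integrals}

We write $|\cdot|_r$ for the norm of $L^r=L^r(0,1)$, with the value $+\infty$ allowed, and $\|Z\|_{m,r}=(\E|Z|_r^m)^{1/m}$. The space of Hilbert--Schmidt operators on $H$ is $\cL_2(H)$. The space of $\gamma$-radonifying operators $R(H,L^r)$ has the norm $\|\Phi\|_{R(H,L^r)}=\|\sum_j\gamma_j\Phi e_j\|_{2,r}$, where $(e_j)$ is an orthonormal basis and the $\gamma_j$ are independent standard Gaussian variables. Composition on either side with a bounded operator multiplies this norm by at most the operator norm. If $\Phi$ has an integral kernel $k$, Fubini's theorem and the formula for Gaussian moments give
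\begin{equation}\label{eq:kernel}
\|\Phi\|_{R(H,L^r)}^2\le C\Big|\int_0^1k(\cdot,\zeta)^2d\zeta\Big|_{r/2}.
\end{equation}
All integrands are progressively measurable for the filtration $(\mathcal F_t)$ of the Wiener process. We use the Burkholder--Davis--Gundy inequality in $L^r$ (see \cite{NVW}):
\begin{equation}\label{eq:BDG}
\Big\|\int_0^t\Phi_s\,dW_s\Big\|_{m,r}^2\le C\int_0^t\big(\E\|\Phi_s\|_{R(H,L^r)}^m\big)^{2/m}ds.
\end{equation}

\subsection{Two classical facts}\label{sec:facts}

The first is the singular Gronwall lemma \cite[Lemma~7.1.1]{Henry}. Let $\psi\ge0$ be bounded and measurable, and let $\theta\in[0,1)$. If $\psi(t)\le Lt^{-\theta}+C\int_0^t(t-s)^{-1/2}\psi(s)ds$ on $(0,T]$, then $\psi(t)\le C'Lt^{-\theta}$, with $C'$ depending only on $C,\theta,T$.

The second concerns equations of the form \eqref{eq:SPDE} whose drift $H\to H$ and diffusion $H\to\cL_2(H)$ are $C^3$ with bounded derivatives. For these, $x\mapsto X(t,x)$ is $C^3$ from $H$ to $L^m(\Omega;H)$. Its derivatives are bounded on $[0,T]\times H$ and solve the formally differentiated mild equation \cite[Theorem~2.1]{AJKW}. We use this only qualitatively.

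\section{Assumptions and properties of the coefficients}\label{sec:coeffs}

\subsection{The operator $A$}

We have $Ae_j=-\lambda_je_j$ with $e_j=\sqrt2\sin(j\pi\cdot)$ and $\lambda_j=(j\pi)^2$. The semigroup $e^{tA}$ is a contraction on every Lebesgue space. It is analytic and exponentially stable on $L^r$, so for $\alpha\in(0,1]$ and $t>0$ (see \cite[Section~2.6]{Pazy})
\begin{equation}\label{eq:analytic}
\|(-A)^\alpha e^{tA}\|_{\cL(L^r)}\le Ct^{-\alpha},\qquad
(-A)^{-\alpha}=\frac1{\Gamma(\alpha)}\int_0^\infty s^{\alpha-1}e^{sA}ds.
\end{equation}
We abbreviate $|h|_{-\alpha,r}=|(-A)^{-\alpha}h|_r$.

\subsection{Convolution inequalities}

Drift and diffusion are handled together, as pairs $f=(g,\Phi)\in H^{-1}(0,1)\times\cL(H)$. The size of a pair is
\[
[f]_r=\sup_{t>0}\Big(t^{1/2}|e^{tA}g|_r+t^{1/4}\|e^{tA}\Phi\|_{R(H,L^r)}\Big),
\]
and for a random pair we set $[f]_{m,r}=(\E[f]_r^m)^{1/m}$. Since $\int_0^\infty s^{\alpha-1}(t+s)^{-c}ds=Ct^{\alpha-c}$ for $0<\alpha<c$, \eqref{eq:analytic} yields
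\begin{equation}\label{eq:neg}
\begin{aligned}
|e^{tA}g|_{-\alpha,r}&\le Ct^{\alpha-1/2}[f]_r, &&0\le\alpha<\tfrac12,\\
\|(-A)^{-\alpha}e^{tA}\Phi\|_{R(H,L^r)}&\le Ct^{\alpha-1/4}[f]_r, &&0\le\alpha<\tfrac14.
\end{aligned}
\end{equation}
For a process $f_s=(g_s,\Phi_s)$, define
\[
\cJ_t(f)=\int_0^te^{(t-s)A}g_s\,ds,\qquad \cM_t(f)=\int_0^te^{(t-s)A}\Phi_s\,dW_s,\qquad \cI_t(f)=\cJ_t(f)+\cM_t(f).
\]
By \eqref{eq:BDG} and the Minkowski and Cauchy--Schwarz inequalities,
\begin{equation}\label{eq:conv}
\|\cI_t(f)\|_{m,r}^2\le C\int_0^t(t-s)^{-1/2}[f_s]_{m,r}^2\,ds,\qquad t\le T.
\end{equation}
If $[f_s]_{m,r}\le L$ on $[0,t]$, integrating \eqref{eq:neg} gives in the same way
\begin{equation}\label{eq:short}
\begin{aligned}
\|(-A)^{-\alpha}\cJ_t(f)\|_{m,r}&\le CLt^{1/2+\alpha}, &&0\le\alpha<\tfrac12,\\
\|(-A)^{-\alpha}\cM_t(f)\|_{m,r}&\le CLt^{1/4+\alpha}, &&0\le\alpha<\tfrac14.
\end{aligned}
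\end{equation}

\subsection{The nonlinear terms}

Let $F_1,F_2,\tilde\sigma:\R\to\R$ be $C^3$ and bounded, with three bounded derivatives. For $\delta\in[0,1)$ set
\[
G_\delta(y)=e^{\delta A}G(e^{\delta A}y),\qquad \sigma_\delta(y)=e^{\delta A}\sigma(e^{\delta A}y)e^{\delta A},\qquad b_\delta=(G_\delta,\sigma_\delta).
\]
(The Burgers part of $G_\delta$ is also written $\partial_\xi e^{\delta A}F_2(e^{\delta A}y)$ in \cite{BD}. Everything below holds for either choice.) For $\delta>0$, the operator $e^{\delta A}$ maps $H$ into $C([0,1])$ and is Hilbert--Schmidt. Hence $b_\delta:H\to H\times\cL_2(H)$ is $C^3$ with bounded derivatives. The following bounds are uniform in $\delta$.

\begin{lemma}\label{lem:b}
For $\delta\in[0,1)$ and $y,z\in H$, we have $[b_\delta(y)]_r\le C$ and $[b_\delta(y)-b_\delta(z)]_r\le C|y-z|_r$. If $\delta>0$, $1\le n\le3$ and $\sum_i\frac1{r_i}=\frac1r$, then
\begin{equation}\label{eq:b}
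[D^nb_\delta(y).(h_1,\dots,h_n)]_r\le C\Big|\prod_{i=1}^ne^{\delta A}h_i\Big|_r\le C\prod_{i=1}^n|h_i|_{r_i}.
\end{equation}
\end{lemma}

\begin{proof}
The outer factors $e^{\delta A}$ are contractions. By the chain rule and H\"older's inequality, it therefore suffices to prove $[(g_1+\partial_\xi g_2,\Phi)]_r\le C(|g_1|_r+|g_2|_r+|g_3|_r)$ when $\Phi$ is multiplication by $g_3$. The kernel of $e^{tA}$ is
\[
\mathsf p_t(\xi,\zeta)=\sum_{k\in\mathbb Z}\big(\mathsf n_t(\xi-\zeta+2k)-\mathsf n_t(\xi+\zeta+2k)\big),\qquad \mathsf n_t(\xi)=(4\pi t)^{-1/2}e^{-\xi^2/4t}.
\]
It satisfies $0\le\mathsf p_t\le t^{-1/2}$, which settles $g_1$. The operator $e^{tA}\partial_\xi$ has kernel $-\partial_\zeta\mathsf p_t$, whose $L^1$ norm in either variable is at most $2\int_\R|\mathsf n_t'|\le Ct^{-1/2}$. Schur's test settles $g_2$. Finally, \eqref{eq:kernel} and $\mathsf p_t^2\le t^{-1/2}\mathsf p_t$ give
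\[
\|e^{tA}\Phi\|_{R(H,L^r)}^2\le Ct^{-1/2}|e^{tA}(g_3^2)|_{r/2}\le Ct^{-1/2}|g_3|_r^2.\qedhere
\]
\end{proof}

\subsection{Test functions}

Fix $p,q\in[2,\infty)$ and $K\ge0$, and put $w(x)=(1+|x|_p)^K$. On a segment, $w$ is bounded by the sum of its values at the endpoints.

\begin{hyp}\label{ass:phi}
The function $\varphi:L^p\to\R$ is such that $\varphi_\delta=\varphi(e^{\delta A}\cdot)$ is $C^3$ on $H$ for each $\delta\in(0,1)$, and
\[
|D^n\varphi_\delta(x).(h_1,\dots,h_n)|\le Cw(x)|h_1|_q\cdots|h_n|_q,\qquad n=1,2,3,\quad x\in L^p,\quad h_i\in L^q.
\]
Moreover, $\varphi_\delta\to\varphi_0=\varphi$ pointwise on $L^p\cap L^q$ as $\delta\to0$.
\end{hyp}

This is the assumption of \cite{BD}. The last sentence is implicit there, where the case $\delta=0$ is obtained as a limit. Without it nothing would be assumed about $\varphi$ at non-smooth points. It holds whenever $\varphi$ is continuous. Since $\varphi_\delta=\varphi_{\delta/2}(e^{\delta A/2}\cdot)$, the derivatives of $\varphi_\delta$ have polynomial growth on $H$ for each fixed $\delta>0$.

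\section{Main results}\label{sec:results}

By \eqref{eq:conv}, Lemma~\ref{lem:b} and the usual fixed point argument, for $\delta\in[0,1)$ and $x\in H$ there is a unique solution $X^\delta(\cdot,x)$ of
\begin{equation}\label{eq:mild}
X^\delta(t)=e^{tA}x+\cI_t\big(b_\delta(X^\delta)\big),\qquad\text{and}\qquad \|X^\delta(t)-e^{tA}x\|_{m,r}\le C.
\end{equation}
The process $X=X^0$ is the mild solution of \eqref{eq:SPDE}. We set $u_\delta(t,x)=\E\varphi_\delta(X^\delta(t,x))$ and $u=u_0$. Derivatives of $u$ are understood in the G\^ateaux sense, and their existence is part of the statements.

\subsection{Regularity of the solution of the Kolmogorov equation}

\begin{theo}\label{theo:D1}
Let $\beta\in[0,1)$. For all $\delta\in[0,1)$, $t\in(0,T]$, $x\in L^p$ and $h\in H$,
\[
|Du_\delta(t,x).h|\le Ct^{-\beta}(1+|x|_p)^K\,|(-A)^{-\beta}h|_{2q}.
\]
\end{theo}

\begin{theo}\label{theo:D2}
Let $\beta,\gamma\in[0,\frac12)$. For all $\delta\in[0,1)$, $t\in(0,T]$, $x\in L^p$ and $h_1,h_2\in H$,
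\[
|D^2u_\delta(t,x).(h_1,h_2)|\le Ct^{-\beta-\gamma}(1+|x|_p)^K\,|(-A)^{-\beta}h_1|_{4q}\,|(-A)^{-\gamma}h_2|_{4q}.
\]
\end{theo}

These statements contain \cite[Theorems~4.2 and~4.3]{BD}, which have the larger weight $(1+|x|_{\max(p,2q)})^{K+1}$.

\subsection{Weak convergence of the Euler scheme}

Let $\Delta t=T/N\in(0,1)$ with $N$ an integer, and let $S=(\mathrm{Id}-\Delta tA)^{-1}$. The scheme is defined by $X_0=x$ and
\begin{equation}\label{eq:scheme}
X_{n+1}=SX_n+\Delta t\,SG(X_n)+S\sigma(X_n)\big(W_{(n+1)\Delta t}-W_{n\Delta t}\big).
\end{equation}
We write $X_n^\delta$ for the same scheme with the coefficients $b_\delta$.

\begin{theo}\label{theo:num}
Let $\kappa\in(0,\frac12)$. For all $x\in L^p\cap L^{4q}$,
\[
|\E\varphi(X(T,x))-\E\varphi(X_N)|\le C(1+|x|_p)^K(1+|x|_{4q})\,\Delta t^{\frac12-\kappa}.
\]
\end{theo}

This contains \cite[Theorem~4.6]{BD}, where the weight is $(1+|x|_{\max(p,8q)})^{K+3}$.

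\section{Proofs of Theorems~\ref{theo:D1} and~\ref{theo:D2}}\label{sec:reg}

We first express the derivatives through one linear equation and prove the classical estimates. The new step is in Section~\ref{sec:key}. Until the passage to the limit in Section~\ref{sec:concl}, we fix $\delta\in(0,1)$ and write $X(t)$ and $b$ for $X^\delta(t,x)$ and $b_\delta$.

\subsection{Expressions for the derivatives}

A \emph{source} is a process of pairs $f$ such that $\sup_{s\le T}[f_s]_{m,r}<\infty$ for all $m,r$. By \eqref{eq:conv} and \eqref{eq:b}, the equation
\[
Z_t=\cI_t\big(Db(X).Z+f\big)
\]
has a unique solution $Z^f$ that is bounded in all the norms $\|\cdot\|_{m,r}$. The variable $Z^f_t$ depends linearly on the restriction of $f$ to $[0,t]$.

Fix $n\le3$ and $h_1,\dots,h_n\in H$. For a nonempty set $I\subset\{1,\dots,n\}$, let $\eta^I_t$ be the derivative of $X(t)$ with respect to $x$ in the directions $(h_i)_{i\in I}$. By Section~\ref{sec:facts},
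\begin{align}
\eta^{\{i\}}_t&=e^{tA}h_i+Z^f_t, & f_s&=Db(X(s)).e^{sA}h_i,\label{eq:eta1}\\
\eta^I_t&=Z^f_t, & f_s&=\sum_{l\ge2}\ \sum_{\{I_1,\dots,I_l\}}D^lb(X(s)).(\eta^{I_1}_s,\dots,\eta^{I_l}_s)\qquad(|I|\ge2),\label{eq:eta2}
\end{align}
where the inner sum runs over the partitions of $I$ into $l$ blocks. These processes $f$ are sources by the first inequality in \eqref{eq:b}, because $e^{\delta A}$ maps $H$ into $L^\infty$. The function $u_\delta(t,\cdot)$ is $C^3$ on $H$, and, summing now over all partitions of $\{1,\dots,n\}$,
\begin{equation}\label{eq:chain}
D^nu_\delta(t,x).(h_1,\dots,h_n)=\sum_{l\ge1}\ \sum_{\{I_1,\dots,I_l\}}\E\big[D^l\varphi_\delta(X(t)).(\eta^{I_1}_t,\dots,\eta^{I_l}_t)\big].
\end{equation}

\subsection{Square integrable singularities}

The results of this subsection are the $L^r$ versions of the classical bounds of \cite{AHJK,AJKW,Debussche}.

\begin{lemma}\label{lem:strong}
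Let $\theta\in[0,\frac12)$. If a source satisfies $[f_s]_{m,r}\le Ls^{-\theta}$, then $\|Z^f_t\|_{m,r}\le CLt^{-\theta}$.
\end{lemma}

\begin{proof}
By \eqref{eq:conv} and \eqref{eq:b}, $\|Z^f_t\|_{m,r}^2\le CL^2t^{-2\theta}+C\int_0^t(t-s)^{-1/2}\|Z^f_s\|_{m,r}^2ds$. Apply the Gronwall lemma.
\end{proof}

\begin{propo}\label{propo:classical}
Let $1\le n\le3$ and $\beta_i\ge0$, with $\beta_1+\dots+\beta_n<\frac12$. For $t\in(0,T]$ and $x,h_i\in H$,
\begin{align}
\|\eta^I_t\|_{m,r}&\le C\prod_{i\in I}t^{-\beta_i}|h_i|_{-\beta_i,r|I|},\label{eq:etabound}\\
|D^nu_\delta(t,x).(h_1,\dots,h_n)|&\le Cw(e^{tA}x)\prod_{i=1}^nt^{-\beta_i}|h_i|_{-\beta_i,nq}.\label{eq:classical}
\end{align}
\end{propo}

\begin{proof}
We prove \eqref{eq:etabound} for all $m,r$ by induction on $|I|$. For $|I|=1$, it follows from \eqref{eq:eta1}, \eqref{eq:analytic} and Lemma~\ref{lem:strong}. For $|I|\ge2$, we use \eqref{eq:b} with $r_j=r|I|/|I_j|$. Each term of the source in \eqref{eq:eta2} then has size $[\,\cdot\,]_{m,r}$ at most
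\[
C\prod_{j=1}^l\|\eta^{I_j}_s\|_{lm,r_j}\le C\prod_{i\in I}s^{-\beta_i}|h_i|_{-\beta_i,r|I|},
\]
and Lemma~\ref{lem:strong} applies again. By \eqref{eq:mild}, the norm of $w(X(t))$ in $L^m(\Omega)$ is at most $Cw(e^{tA}x)$. Hence \eqref{eq:classical} follows from \eqref{eq:chain}, Assumption~\ref{ass:phi} and \eqref{eq:etabound} with $r=q$.
\end{proof}

We shall mostly use \eqref{eq:classical} together with $w(e^{tA}x)\le w(x)$.

\subsection{Integrable singularities}\label{sec:key}

For $x\in L^p$ and a source $f$, set
\[
Q_t(f)=\E\big[D\varphi_\delta(X(t)).Z^f_t\big].
\]

\begin{lemma}\label{lem:key}
Let $\nu\in[\frac12,1)$ and $0<\eps\le t\le T$. If a source $f$ vanishes after time $\eps$ and satisfies $[f_s]_{2,2q}\le L$, then
\[
|Q_t(f)|\le CLw(x)\,(\eps/t)^\nu.
\]
\end{lemma}

\begin{proof}
Write $Z=Z^f$. Lemma~\ref{lem:strong} gives $\|Z_s\|_{2,2q}\le CL$ for all $s$, which is enough when $\eps>t/2$. Assume $\eps\le t/2$. Put $\psi=u_\delta(t-\eps,\cdot)$ and write $\nu=\frac12+2\alpha$, so that $\alpha\in[0,\frac14)$. We apply \eqref{eq:classical} with $n=1$, $\beta_1=2\alpha$, and with $n=2$, $\beta_1=\beta_2=\alpha$:
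\begin{equation}\label{eq:psi}
\begin{aligned}
|D\psi(y).h|&\le Ct^{-2\alpha}w(y)\,|h|_{-2\alpha,2q},\\
|(D\psi(y)-D\psi(z)).h|&\le Ct^{-2\alpha}(w(y)+w(z))\,|y-z|_{-\alpha,2q}\,|h|_{-\alpha,2q}.
\end{aligned}
\end{equation}

After time $\eps$ there is no source. Thus $(X,Z)$ solves the autonomous system formed by the SPDE and its first variation, starting from $(X(\eps),Z_\eps)$. The Markov property of this system and \eqref{eq:chain} with $n=1$ give $Q_t(f)=\E[D\psi(X(\eps)).Z_\eps]$.

Now $Z_\eps=J+M$, where $J=\cJ_\eps(\tilde f)$, $M=\cM_\eps(\tilde f)$ and $\tilde f=Db(X).Z+f$. Since $\E M=0$ and $e^{\eps A}x$ is deterministic,
\begin{equation}\label{eq:center}
Q_t(f)=\E\big[D\psi(X(\eps)).J\big]+\E\big[\big(D\psi(X(\eps))-D\psi(e^{\eps A}x)\big).M\big].
\end{equation}
We have $[\tilde f_s]_{2,2q}\le CL$ and $[b(X(s))]_{2q}\le C$. Therefore \eqref{eq:short} gives
\begin{gather*}
\|(-A)^{-2\alpha}J\|_{2,2q}\le CL\eps^{\frac12+2\alpha},\qquad
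\|(-A)^{-\alpha}M\|_{2,2q}\le CL\eps^{\frac14+\alpha},\\
\|(-A)^{-\alpha}(X(\eps)-e^{\eps A}x)\|_{4,2q}\le C\eps^{\frac14+\alpha}.
\end{gather*}
By \eqref{eq:psi} and H\"older's inequality, both terms in \eqref{eq:center} are bounded by $CLw(x)t^{-2\alpha}\eps^{\frac12+2\alpha}$. This is at most $CT^{1/2}Lw(x)(\eps/t)^\nu$.
\end{proof}

\begin{propo}\label{propo:weak}
Let $\theta\in[0,1)$. If a source satisfies $[f_s]_{2,2q}\le Ls^{-\theta}$, then $|Q_t(f)|\le CLw(x)t^{-\theta}$.
\end{propo}

\begin{proof}
Choose $\nu\in[\frac12,1)$ with $\nu>\theta$, and let $\eps_j=2^{-j}t$. By Lemma~\ref{lem:key},
\[
|Q_t(f\mathbf 1_{(\eps_{j+1},\eps_j]})|\le CLw(x)t^{-\theta}2^{-j(\nu-\theta)}.
\]
The same lemma shows that $Q_t(f\mathbf 1_{[0,\eps_j]})\to0$ as $j\to\infty$, since $\sup_s[f_s]_{2,2q}$ is finite. As $Q_t$ is linear, it remains to sum over $j\ge0$.
\end{proof}

\subsection{End of the proof}\label{sec:concl}

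By \eqref{eq:eta1} and \eqref{eq:chain},
\[
Du_\delta(t,x).h=\E\big[D\varphi_\delta(X(t)).e^{tA}h\big]+Q_t(f),\qquad
[f_s]_{2,2q}\le C|e^{sA}h|_{2q}\le Cs^{-\beta}|h|_{-\beta,2q}.
\]
Assumption~\ref{ass:phi} and \eqref{eq:analytic} bound the first term, and Proposition~\ref{propo:weak} with $\theta=\beta$ bounds the second. This proves Theorem~\ref{theo:D1} for $\delta>0$.

Similarly, by \eqref{eq:eta2} and \eqref{eq:chain},
\[
D^2u_\delta(t,x).(h_1,h_2)=\E\big[D^2\varphi_\delta(X(t)).(\eta^{\{1\}}_t,\eta^{\{2\}}_t)\big]+Q_t(f),\qquad f_s=D^2b(X(s)).(\eta^{\{1\}}_s,\eta^{\{2\}}_s).
\]
Since $\beta,\gamma<\frac12$, we may apply \eqref{eq:etabound} to each direction separately:
\[
[f_s]_{2,2q}\le C\|\eta^{\{1\}}_s\|_{4,4q}\|\eta^{\{2\}}_s\|_{4,4q}\le Cs^{-\beta-\gamma}|h_1|_{-\beta,4q}|h_2|_{-\gamma,4q}.
\]
The last inequality, at $s=t$, bounds the first term. Proposition~\ref{propo:weak} with $\theta=\beta+\gamma$ bounds the second. This proves Theorem~\ref{theo:D2} for $\delta>0$.

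To let $\delta\to0$ we use the following routine fact, proved in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:limit}
Fix $x\in H$, $t\in(0,T]$ and $\Delta t$. As $\delta\to0$, we have $u_\delta(t,x)\to u(t,x)$ and $\E\varphi_\delta(X^\delta_N)\to\E\varphi(X_N)$.
\end{lemma}

Fix $t>0$. By the Sobolev embedding, $|h|_{-\alpha,r}\le C|h|_2$ for $\alpha\ge\frac14-\frac1{2r}$. Use \eqref{eq:classical} with $\beta_i=\frac14-\frac1{4q}$ for $n\le2$, and with the exponents $(0,0,\frac14)$ for $n=3$. On each ball of $H$, uniformly in $\delta$, we find that $Du_\delta(t,\cdot)$ and $D^2u_\delta(t,\cdot)$ are bounded, and that $D^2u_\delta(t,\cdot).(h_1,h_2)$ is Lipschitz when $h_1,h_2\in L^{3q}$. By density, the latter family is equicontinuous for all $h_1,h_2\in H$. Lemma~\ref{lem:limit} and the Arzel\`a--Ascoli theorem now show that $u_\delta(t,\cdot)\to u(t,\cdot)$ in $C^2_{\rm loc}$ on every finite dimensional subspace of $H$. So $u(t,\cdot)$ is twice G\^ateaux differentiable, and both theorems pass to the limit. \qed

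\subsection{Proof of the auxiliary lemma}\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:limit}]
Let $\delta\to0$ along a sequence. For $y\in H$, the self-adjoint operators $\sigma_\delta(y)$ are uniformly bounded and converge strongly to $\sigma(y)$. For $s>0$, it follows that $e^{sA}\sigma_\delta(y)\to e^{sA}\sigma(y)$ in $\cL_2(H)$. Also $e^{sA}G_\delta(y)\to e^{sA}G(y)$ in $H$. In
\[
X^\delta(t)-X^0(t)=\cI_t\big(b_\delta(X^\delta)-b_\delta(X^0)\big)+\cI_t\big(b_\delta(X^0)-b_0(X^0)\big),
\]
the last term thus tends to $0$ in $L^2(\Omega;H)$, by Lemma~\ref{lem:b} and dominated convergence. By \eqref{eq:conv} and Fatou's lemma, the bounded function $\psi(t)=\limsup_\delta\|X^\delta(t)-X^0(t)\|_{2,2}^2$ satisfies $\psi(t)\le C\int_0^t(t-s)^{-1/2}\psi(s)ds$. Hence $\psi=0$.

For the scheme, write $S=\int_0^\infty e^{-s}e^{s\Delta tA}ds$. For fixed $\Delta t$, the maps $(SG_\delta,S\sigma_\delta)$ are then uniformly bounded from $H$ to $L^r\times R(H,L^r)$. For $r=2$ they are uniformly Lipschitz and converge pointwise. By induction on $n$, we get $X^\delta_n\to X_n$ in $L^2(\Omega;H)$.

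Let $V^\delta$ denote $X^\delta(t)$ or $X_N^\delta$. This family is bounded in every norm $\|\cdot\|_{m,r}$, because $e^{tA}x$ and $S^Nx$ belong to $L^\infty$. By H\"older's inequality, $\|V^\delta-V^0\|_{2,q}\to0$. Finally,
\[
|\varphi_\delta(y)-\varphi_\delta(z)|\le C(w(y)+w(z))|y-z|_q,\qquad \varphi_\delta(0)=\varphi(0).
\]
This gives $\E|\varphi_\delta(V^\delta)-\varphi_\delta(V^0)|\to0$. It also provides the domination needed for $\E\varphi_\delta(V^0)\to\E\varphi(V^0)$.
\end{proof}

\section{Proof of Theorem~\ref{theo:num}}\label{sec:num}

Write $\tau=\Delta t$ and $\alpha=\frac{1-\kappa}2$, and fix $\delta\in(0,1)$. We compare both the exact solution and the scheme with the solution $X^{\delta,\tau}$ of the equation whose coefficients are $e^{\tau A}b_\delta=(e^{\tau A}G_\delta,e^{\tau A}\sigma_\delta)$. Let
\[
v(t,y)=\E\varphi_\delta(X^{\delta,\tau}(t,y)).
\]
These coefficients satisfy Lemma~\ref{lem:b} with the same constants. Hence \eqref{eq:classical} holds for $v$, uniformly in $\tau$ and $\delta$.

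Let $Y_t$ be either $X^\delta(t,x)$ or $X^\delta_{\lfloor t/\tau\rfloor}$. In both cases
\[
Y_t=U(t)x+\int_0^tU(t,s)G_\delta(Y_s)\,ds+\int_0^tU(t,s)\sigma_\delta(Y_s)\,dW_s.
\]
In the first case $U(t)=e^{tA}$ and $U(t,s)=e^{(t-s)A}$. In the second, $U(t)=S^{\lfloor t/\tau\rfloor}$ and $U(t,s)=\mathbf 1_{k\ge1}S^k$, with $k=\lfloor t/\tau\rfloor-\lfloor s/\tau\rfloor$. Adapting \cite{CJK,JK}, we introduce the integrated process
\[
\bar Y_t=e^{\tau A}\big(e^{tA}x+\cI_t(b_\delta(Y))\big).
\]
It is an It\^o process in $D(A)$, with $d\bar Y_t=(A\bar Y_t+e^{\tau A}G_\delta(Y_t))dt+e^{\tau A}\sigma_\delta(Y_t)dW_t$. Define
\begin{equation}\label{eq:Psi}
\Psi_t(y,z)=Dv(T-t,y).e^{\tau A}G_\delta(z)+\frac12\sum_{j\ge1}e^{-\tau\lambda_j}D^2v(T-t,y).\big(e_j,e^{\tau A}\sigma_\delta(z)^2e_j\big).
\end{equation}
Since the data are smooth, $v$, $Dv$ and $D^2v$ are jointly continuous with polynomial growth. For $y\in D(A)$, the Kolmogorov equation reads
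\[
(\partial_tv)(T-t,y)=Dv(T-t,y).Ay+\Psi_t(y,y).
\]
As usual \cite[Chapter~9]{DPZ}, it is obtained by differentiating $v(t+s,y)=\E v(t,X^{\delta,\tau}(s,y))$ at $s=0$ with It\^o's formula. Applying It\^o's formula to $v(T-t,\bar Y_t)$ now gives the error decomposition
\begin{equation}\label{eq:error}
\E\varphi_\delta(Y_T)-v(T,e^{\tau A}x)=\E\big[\varphi_\delta(Y_T)-\varphi_\delta(\bar Y_T)\big]+\int_0^T\E\big[\Psi_t(\bar Y_t,Y_t)-\Psi_t(\bar Y_t,\bar Y_t)\big]dt.
\end{equation}
Both terms on the right are handled by one lemma.

\subsection{Control of the weak distance between $Y$ and $\bar Y$}

Say that a function $\Psi(y,z)$ on $H\times H$ is \emph{$L$-regular} if $\Psi$ and $D_z\Psi$ are $C^1$, and if $D_z\Psi$, $D_z^2\Psi$ and $D_yD_z\Psi$, evaluated at $y,z\in L^p$, have norms at most $L(w(y)+w(z))$ as linear or bilinear forms on $L^{4q}$.

\begin{lemma}\label{lem:dist}
If $\Psi$ is $L$-regular and $t\in(0,T]$, then
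\[
\big|\E\big[\Psi(\bar Y_t,Y_t)-\Psi(\bar Y_t,\bar Y_t)\big]\big|\le CLw(x)(1+|x|_{4q})\,(\tau/t)^\alpha.
\]
\end{lemma}

\begin{proof}
Set $\Lambda(t)=U(t)-e^{(t+\tau)A}$, $\Lambda(t,s)=U(t,s)-e^{(t-s+\tau)A}$ and $\omega(d)=\min(1,\tau/d)^{1/2}$. We use the following deterministic bounds for pairs $f=(g,\Phi)$, proved in Section~\ref{sec:auxnum}:
\begin{equation}\label{eq:Lambda}
\begin{gathered}
|\Lambda(t)x|_r\le C\omega(t)|x|_r,\\
(t-s)^{1/2}|\Lambda(t,s)g|_r+(t-s)^{1/4}\|\Lambda(t,s)\Phi\|_{R(H,L^r)}\le C\omega(t-s)[f]_r.
\end{gathered}
\end{equation}
Let $\eps_j=2^{-j}t$. Then $Y_t-\bar Y_t=J+M$ with $M=\sum_{j\ge0}M_j$, where
\[
J=\Lambda(t)x+\int_0^t\Lambda(t,s)G_\delta(Y_s)\,ds,\qquad M_j=\int_{t-\eps_j}^{t-\eps_{j+1}}\Lambda(t,s)\sigma_\delta(Y_s)\,dW_s.
\]
Let also $y_j=e^{\eps_jA}\bar Y_{t-\eps_j}$, so that $\bar Y_t-y_j=e^{\tau A}\cI_t(b_\delta(Y)\mathbf 1_{(t-\eps_j,t]})$. By \eqref{eq:Lambda}, \eqref{eq:BDG} and \eqref{eq:conv}, and since $\alpha<\frac12$, we have for all $m,r$
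\[
\|J\|_{m,r}\le C(1+|x|_r)\min(1,\tau/t)^\alpha,\qquad \|M_j\|_{m,r}\le C\eps_j^{1/4}\omega(\eps_j),\qquad \|\bar Y_t-y_j\|_{m,r}\le C\eps_j^{1/4}.
\]
Summing separately over $\eps_j\le\tau$ and $\eps_j>\tau$ gives $\|M\|_{m,r}\le C\tau^{1/4}$. Taking $r=p$, we see that the weights $w$ of $\bar Y_t$, $\bar Y_t+M$, $Y_t$ and $y_j$ are all bounded by $Cw(x)$ in $L^m(\Omega)$.

Now take $r=4q$. We remove $J$ by the mean value theorem and expand to second order in $M$:
\[
\big|\E\big[\Psi(\bar Y_t,Y_t)-\Psi(\bar Y_t,\bar Y_t)-D_z\Psi(\bar Y_t,\bar Y_t).M\big]\big|\le CLw(x)\big((1+|x|_{4q})(\tau/t)^\alpha+\tau^{1/2}\big).
\]
It remains to center the linear term. The variable $y_j$ is $\mathcal F_{t-\eps_j}$-measurable and $\E[M_j\,|\,\mathcal F_{t-\eps_j}]=0$. Therefore
\begin{align*}
\big|\E\big[D_z\Psi(\bar Y_t,\bar Y_t).M\big]\big|
&=\Big|\sum_{j\ge0}\E\big[\big(D_z\Psi(\bar Y_t,\bar Y_t)-D_z\Psi(y_j,y_j)\big).M_j\big]\Big|\\
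&\le CLw(x)\sum_{j\ge0}\eps_j^{1/2}\omega(\eps_j)\le CLw(x)\,\tau^\alpha\sum_{j\ge0}\eps_j^{1/2-\alpha}.
\end{align*}
The last sum is bounded, and $\tau^{1/2}\le\tau^\alpha\le T^\alpha(\tau/t)^\alpha$.
\end{proof}

\subsection{Control of $\Psi_t$}

\begin{lemma}\label{lem:Psi}
For $t<T$, the function $\Psi_t$ is $L$-regular with $L=C(T-t)^{-\alpha}\tau^{\alpha-1/2}$.
\end{lemma}

\begin{proof}
For $n\le3$, \eqref{eq:classical} with a single nonzero exponent gives
\begin{equation}\label{eq:v}
|D^nv(T-t,y).(h_1,\dots,h_n)|\le C(T-t)^{-\alpha}w(y)\,|h_1|_{-\alpha,nq}\prod_{i\ge2}|h_i|_{nq}.
\end{equation}
Let $l\in\{1,2\}$ be the number of derivatives taken in $z$, in directions $k_i$ with $|k_i|_{4q}\le1$. Then
\begin{gather*}
\big|e^{\tau A}D^lG_\delta(z).(k_1,\dots,k_l)\big|_{-\alpha,4q/l}\le C\tau^{\alpha-1/2},\qquad
\big|e^{\tau A}\big(D^l(\sigma_\delta^2)(z).(k_1,\dots,k_l)\big)e_j\big|_{4q/l}\le C,\\
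\sum_{j\ge1}e^{-\tau\lambda_j}|e_j|_{-\alpha,4q}\le\sqrt2\sum_{j\ge1}e^{-\tau\lambda_j}\lambda_j^{-\alpha}\le C\tau^{\alpha-1/2}.
\end{gather*}
The first bound follows from \eqref{eq:neg} and \eqref{eq:b}. The second follows from the Leibniz rule, H\"older's inequality and $|e_j|_\infty=\sqrt2$. The third is a comparison with an integral.

Differentiate \eqref{eq:Psi} term by term and insert these bounds in \eqref{eq:v}. The forms $D_z\Psi_t$ and $D_yD_z\Psi_t$ involve $l=1$ and $n\le3$, while $D_z^2\Psi_t$ involves $l=2$ and $n\le2$. In each case $nq\le4q/l$, as required.
\end{proof}

\subsection{End of the proof of Theorem~\ref{theo:num}}

By Assumption~\ref{ass:phi}, the function $(y,z)\mapsto\varphi_\delta(z)$ is $C$-regular. Lemmas~\ref{lem:dist} and~\ref{lem:Psi} turn \eqref{eq:error} into
\begin{align*}
|\E\varphi_\delta(Y_T)-v(T,e^{\tau A}x)|
&\le Cw(x)(1+|x|_{4q})\Big(\tau^\alpha+\tau^{2\alpha-\frac12}\int_0^T(T-t)^{-\alpha}t^{-\alpha}dt\Big)\\
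&\le Cw(x)(1+|x|_{4q})\,\tau^{\frac12-\kappa}.
\end{align*}
This holds for $Y_T=X^\delta(T,x)$ and for $Y_T=X_N^\delta$, with the same number $v(T,e^{\tau A}x)$. We conclude by the triangle inequality, letting $\delta\to0$ with Lemma~\ref{lem:limit}. \qed

\subsection{An auxiliary estimate}\label{sec:auxnum}

\begin{proof}[Proof of \eqref{eq:Lambda}]
Let $\phi(a)$ be $e^{aA}x$, $e^{aA}g$ or $e^{aA}\Phi$, with values in $L^r$ or $R(H,L^r)$. Let $c$ be $0$, $\frac12$ or $\frac14$ accordingly. By homogeneity we may assume $\|\phi(a)\|\le a^{-c}$ for all $a>0$. Put $d=t-s$, with $s=0$ in the first case. We have to bound the error by $Cd^{-c}\omega(d)$.

By \eqref{eq:analytic}, $\|\phi'(a)\|=\|Ae^{aA/2}\phi(a/2)\|\le Ca^{-c-1}$. Using this when $|a-d|\le d/2$, and the triangle inequality otherwise, we get
\begin{equation}\label{eq:phi}
\|\phi(a)-\phi(d)\|\le C(a^{-c}+d^{-c})\min(1,|a-d|/d).
\end{equation}
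In particular $\|\phi(d+\tau)-\phi(d)\|\le Cd^{-c}\omega(d)$. This is the claim for the exact solution.

For the scheme, the integer $k=\lfloor t/\tau\rfloor-\lfloor s/\tau\rfloor$ satisfies $|k\tau-d|<\tau$. If $k=0$, then $\omega(d)=1$ and the claim is immediate. If $k\ge1$, then $S^k=\E e^{VA}$, where $V$ is a sum of $k$ independent exponential variables of mean $\tau$. Jensen's inequality for the average $V/k$, together with $d\le2k\tau$, gives $\E V^{-3/4}\le C(k\tau)^{-3/4}\le Cd^{-3/4}$. Also $\E(V-k\tau)^4\le9k^2\tau^4$. Hence
\[
\|V^{-c}\|_{L^{3/2}(\Omega)}\le Cd^{-c},\qquad
\big\|\min(1,|V-d|/d)\big\|_{L^3(\Omega)}\le\min\Big(1,\frac{C\sqrt{\tau(d+\tau)}}d\Big)\le C\omega(d).
\]
By \eqref{eq:phi} and H\"older's inequality, $\|\E\phi(V)-\phi(d)\|\le Cd^{-c}\omega(d)$. Combined with the bound on $\phi(d+\tau)-\phi(d)$, this proves the claim.
\end{proof}

\end{document}
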